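\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{{\bf R}}

\begin{document}

\title{\large\bf Exact Stability of the Minimum of a Statistical
Measure of Complexity in Continuous Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Catal\'an, Garay and L\'opez-Ruiz [Phys. Rev. E 66
(2002) 011102] found that the shape complexity $\hat C=e^HD$ of a
probability density is at least $1$, with equality only for
rectangular densities. We determine the exact minimum of $\hat C$ at
every prescribed distance from the rectangular densities, the distance
being the Hellinger distance or a R\'enyi divergence of any positive
order. The minimizing shape is unique: a plateau followed by a
truncated hyperbolic tail. It does not depend on the dimension, and it
also minimizes the R\'enyi generalizations of $\hat C$. Optimal linear
stability constants follow. For the total variation distance we find
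the exact asymptotics of the minimum at both ends of the range.\newline
{\small {\bf Keywords:} Complexity; R\'enyi entropy; Disequilibrium;
Continuous systems; Stability.}

\section{Introduction}

Many indicators of complexity are built by playing one measure of the
spreading of a distribution against another. A widely used one is the
statistical measure of L\'opez-Ruiz, Mancini and Calbet (LMC)
\cite{lmc}, which combines the entropy $H$ with the disequilibrium $D$.
For continuous systems Catal\'an, Garay and L\'opez-Ruiz \cite{cgl}
proposed the {\it shape complexity} $\hat C=e^HD$, whose logarithm is
the structural entropy of Pipek and Varga \cite{pipek}. They showed
that $\hat C$ is invariant under rescaling and replication, and that
its minimum, $1$, is attained by the rectangular densities alone. The
same minimum holds for the two-parameter generalization based on
R\'enyi entropies \cite{lnrs}.

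Much of the later work on extremal values concerns the opposite side.
There are sharp upper bounds on differences of R\'enyi entropies under
log-concavity \cite{fmw,mt}, and studies of the distributions of
maximal complexity \cite{sharma}. In quantum information the same
differences are used to measure how far a spectrum is from being flat,
and their maxima are examined in \cite{jasser}. For discrete
distributions, the joint range of several R\'enyi entropies is described
in \cite{harremoes}.

To read $\hat C$ as a measure of departure from the rectangular shape,
one needs to know how much complexity a given departure forces. The
closest results known to us are Pinsker's inequality and Aldaz's
refinements of the H\"older and arithmetic-geometric mean inequalities
\cite{aldaz1,aldaz2}. They improve on $\hat C\ge1$, but they compare a
density with a power of itself. They do not identify the least
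complexity at a given distance from the rectangular densities.

The aim of this work is to find that least complexity exactly. For
instance, let $F=\sup_E(\int_E\sqrt f\,)^2/|E|$ be the largest fidelity
between a density $f$ on $\R^d$ and a rectangular density. We prove that
\begin{equation}
\hat C(f)\;\ge\;F\,4^{1-F}\left(1+\frac{1-e^{-4(1-F)/F}}{16}\right)
e^{2(1-F)^2/F}\;\ge\;
\exp\left[\Big(\log4-\frac34\Big)\frac{1-F}{F}\right].
\label{eq:intro}
\end{equation}
The first bound is attained for every $F\in(0,1]$, and the constant in
the second is optimal. The result of \cite{cgl} is the endpoint $F=1$.

In Section 2 we recall the entropies and define the rectangularity of a
density. In Section 3 the complexity measures are reviewed and
calculated on a family of examples. In Section 4 we prove that these
examples are the minimizers and derive the consequences. Section 5
contains the conclusions.

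\section{Entropy and Rectangularity}

\subsection{R\'enyi entropies}

Let $f$ be a probability density on $\R^d$. We write $|E|$ for the
Lebesgue measure of a set $E$, and
\[
\lambda_f(c)=|\{f>c\}|\le\frac1c,\qquad M_s(f)=\int f^s\,dx .
\]
The R\'enyi entropy of order $s>0$ is $R_s=(1-s)^{-1}\log M_s$, with
$R_1=H=-\int f\log f$ and $R_\infty=-\log\|f\|_\infty$. It does not
increase with $s$. The disequilibrium is $D=M_2$. Logarithms are
natural, and the entropies that appear in a statement are assumed to be
finite.

\subsection{Rectangularity}

A density is {\it rectangular} if it equals $u_E=\chi_E/|E|$ for a set
with $0<|E|<\infty$. For $-\infty\le q<1$ consider the power mean
\[
\mu_q(f,E)=\Big(\frac1{|E|}\int_Ef^q\,dx\Big)^{1/q},
\]
understood as the geometric mean if $q=0$ and as the essential infimum
if $q=-\infty$. We define the {\it rectangularity} of $f$ by
\begin{equation}
F_q(f)=\sup_E\;|E|\,\mu_q(f,E).
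\label{eq:F}
\end{equation}
A power mean of order $q<1$ is at most the arithmetic mean, so
$0<F_q\le1$.

The quantity $-\log(|E|\mu_q(f,E))$ is the R\'enyi divergence of order
$1-q$ of $u_E$ from $f$ \cite{erven}. Thus $-\log F_q(f)$ is the least
divergence of a rectangular density from $f$, and every positive order
is represented. Four cases are of special interest:
\begin{itemize}
\item $F_{1/2}$ is the fidelity in Eq. (\ref{eq:intro}), which determines
the least Hellinger distance;
\item $-\log F_0$ is the least Kullback-Leibler divergence
$\int u_E\log(u_E/f)$;
\item $1/F_{-1}-1$ is the least $\chi^2$-divergence $\int u_E^2/f-1$;
\item $F_{-\infty}$ is the supremum of the weights $w$ such that
$f\ge w\,u_E$ for some $E$.
\end{itemize}
We shall use the notation
\[
\kappa=(1-q)^{1/q},\qquad \ell(v)=\frac{v^q-1}{q}.
\]
For $q=0$ this means $\kappa=1/e$ and $\ell=\log$. For $q=-\infty$ we set
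$\kappa=1$ and $\ell$ is not needed. If $q$ is finite, then $0<\kappa<1$
and $\ell$ is increasing and concave. Its tangent at $v=1/\kappa$ gives
\begin{equation}
(1-q)\,\ell(v)\le\kappa v,\qquad (1-q)\,\ell(1/\kappa)=1 .
\label{eq:tangent}
\end{equation}

\section{Statistical Measure of Complexity}

The generalized complexity of \cite{lnrs} is
\[
\hat C_{\alpha,\beta}(f)=e^{R_\alpha(f)-R_\beta(f)},\qquad
0<\alpha<\beta\le\infty ,
\]
and the shape complexity is $\hat C=\hat C_{1,2}$. Rectangularity cannot
bound $\hat C$ from above. Indeed, the two-step densities of \cite{cgl}
contain a rectangle of weight as close to $1$ as we wish, and yet have
arbitrarily large complexity. The question is therefore one of lower
bounds.

Fix $q$ and a number $0<F\le1$, and take the density
\begin{equation}
g_{q,F}(t)=\begin{cases}
1&\text{if } 0<t\le F,\\
\kappa F/t&\text{if } F<t\le Fe^{L},\\
0&\text{otherwise,}
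\end{cases}
\qquad L=\frac{1-F}{\kappa F}.
\label{eq:g}
\end{equation}
Its integral is $F+\kappa FL=1$. It becomes a density on $\R^d$ when $t$
is read as the volume of the ball of radius $|x|$. We abbreviate it to
$g$. For $F\le t\le Fe^L$ and finite $q\ne0$, the relation $\kappa^q=1-q$
gives $\int_0^tg^q=F^qt^{1-q}$, that is,
\begin{equation}
\mu_q\big(g,(0,t)\big)=F/t .
\label{eq:mean}
\end{equation}
A direct calculation gives the same formula for $q=0$ and $q=-\infty$.
So all the nonempty sets $\{g>c\}$, $c>0$, give the same value $F$ in
Eq. (\ref{eq:F}). We shall see in Section \ref{sec:profile} that only
these sets matter, whence $F_q(g)=F$.

The substitution $t=Fe^u$ yields
\[
M_s(g)=F\left(1+\kappa^s\,\frac{e^{(1-s)L}-1}{1-s}\right),\qquad
H(g)=(1-F)\Big(\log\frac1\kappa+\frac L2\Big),
\]
and $R_\infty(g)=0$. Every $\hat C_{\alpha,\beta}(g)$ is thus explicit. In
particular,
\begin{equation}
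\hat C(g_{q,F})=F\,\big[1+\kappa^2(1-e^{-L})\big]\,
\exp\left[(1-F)\Big(\log\frac1\kappa+\frac L2\Big)\right].
\label{eq:Cg}
\end{equation}
For $q=1/2$ we have $\kappa=1/4$, and this is the middle expression of
Eq. (\ref{eq:intro}).

\section{Properties of $\hat C$ and $F_q$}

\subsection{Invariance under rescaling, replication and rearrangement}

We say that $\tilde f$ and $f$ have the {\it same shape} if, for some
$\tau>0$,
\[
\lambda_{\tilde f}(c)=\tau^{-1}\lambda_f(c/\tau)\qquad\text{for all } c>0 .
\]
This covers the translations, rescalings and replications of
\cite{cgl}, together with all measure-preserving rearrangements. In this
situation $R_s(\tilde f)=R_s(f)-\log\tau$ for every $s$, so
$\hat C_{\alpha,\beta}$ depends only on the shape. So does $F_q$, by
Eq. (\ref{eq:sup}) below. We may therefore rescale a density to give any
one of its entropies a prescribed value, without changing its complexity
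or its rectangularity.

\subsection{The level profile}
\label{sec:profile}

Rectangularity and entropies can be read from a single function of one
variable. We call it the {\it level profile} of $f$:
\[
\psi_f(c)=(1-q)\,c\int_{\{f>c\}}\ell(f/c)\,dx ,\qquad c>0,
\]
with $\psi_f(c)=c\,\lambda_f(c)$ when $q=-\infty$. For densities of the
same shape, $\psi_{\tilde f}(c)=\psi_f(c/\tau)$.

First, {\it the height of the profile is the rectangularity}:
\begin{equation}
\sup_{c>0}\psi_f(c)=\kappa\,F_q(f).
\label{eq:sup}
\end{equation}
Let $q$ be finite. If $\mu=\mu_q(f,E)>0$, then
$\int_E\ell(f/c)=|E|\,\ell(\mu/c)$. Taking $E=\{f>c\}$ and using
Eq. (\ref{eq:tangent}), we get $\psi_f(c)\le\kappa|E|\mu\le\kappa F_q(f)$.
Conversely, for any $E$ with $\mu>0$ and for $c=\kappa\mu$,
\[
\psi_f(c)\ge(1-q)\,c\int_E\ell(f/c)\,dx=\kappa\,|E|\,\mu .
\]
This proves Eq. (\ref{eq:sup}). It also shows that the supremum in
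Eq. (\ref{eq:F}) may be restricted to the sets $\{f>c\}$. For
$q=-\infty$ both facts follow at once from the definition.

Second, {\it the profile is a probability density in the variable
$z=\log c$, and its moments are the entropies}. Let $X$ have density $f$,
and let $\xi_1,\xi_2$ be standard exponential variables, all three
independent. Put
\[
\xi=\xi_1+\frac{\xi_2}{1-q},\qquad W_f=\log f(X)-\xi ,
\]
with $\xi=\xi_1$ if $q=-\infty$. The density of $\xi$ at $u>0$ is
$(1-q)e^{-u}\ell(e^u)$, or $e^{-u}$ if $q=-\infty$. Conditioning on $X$
shows that $W_f$ has density $\psi_f(e^z)$. By independence,
\begin{equation}
\langle W_f\rangle=-H(f)-\langle\xi\rangle,\qquad
\langle e^{(s-1)W_f}\rangle=\gamma(s)\,M_s(f)\quad
\text{for } s>\max(q,0).
\label{eq:moments}
\end{equation}
Here $\gamma(s)=(1-q)/[s(s-q)]$, or $\gamma(s)=1/s$ if $q=-\infty$. It is
positive and does not depend on $f$.

\subsection{Crossing of the level profiles}
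\label{sec:cross}

Let $F_q(f)\le F$ and $g=g_{q,F}$. We show that the two profiles cross at
most twice, whatever the scale of $f$. More precisely, {\it there are
numbers $0\le c_1\le c_2\le1$, with $c_2>0$, such that}
\begin{equation}
\psi_f\le\psi_g\ \text{ on }(c_1,c_2),\qquad
\psi_f\ge\psi_g\ \text{ on }(0,c_1)\cup(c_2,\infty).
\label{eq:cross}
\end{equation}
{\it In addition:
\begin{itemize}
\item[(i)] if $\|f\|_\infty\le1$, then $\psi_f\le\psi_g$ on all of
$(c_1,\infty)$;
\item[(ii)] if $0<q<1$ and $M_q(f)=M_q(g)$, one can take $c_1=0$;
\item[(iii)] if $\psi_f=\psi_g$ almost everywhere, then
$\lambda_f=\lambda_g$.
\end{itemize}}

Suppose that $q$ is finite, and let $b=\kappa e^{-L}$. For
$b\le c\le\kappa$ the set $\{g>c\}$ is an interval of length
$t=\kappa F/c$. Equations (\ref{eq:mean}) and (\ref{eq:tangent}) give
$\psi_g(c)=(1-q)\,ct\,\ell(1/\kappa)=\kappa F$. Hence, by
Eq. (\ref{eq:sup}),
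\begin{equation}
\psi_f\le\psi_g\quad\text{on }[b,\kappa].
\label{eq:middle}
\end{equation}
To treat the other levels, change the variable to $y=\ell(c)$. Since
$c^q\ell(f/c)=\ell(f)-\ell(c)$, we have
\begin{equation}
G_f(y):=\int\big(\ell(f)-y\big)_+\,dx=\frac{c^{q-1}}{1-q}\,\psi_f(c).
\label{eq:G}
\end{equation}
The function $G_f$ is finite and convex, with right derivative
$-\lambda_f(c)$. This gives (iii).

The density $g$ takes no values in $(0,b)$ or in $(\kappa,1)$. So $G_g$ is
affine, and $G_f-G_g$ is convex, on each of the ranges $0<c\le b$ and
$\kappa\le c\le1$. The set where a convex function is nonpositive is an
interval. Together with Eq. (\ref{eq:middle}), this shows that
$\{c\in(0,1]:\psi_f(c)\le\psi_g(c)\}$ is an interval containing
$[b,\kappa]$. Call its endpoints $c_1$ and $c_2$. For $c\ge1$ we have
$\psi_f\ge0=\psi_g$, and Eq. (\ref{eq:cross}) is proved.

If $\|f\|_\infty\le1$, both profiles vanish for $c\ge1$. Then $c_2=1$ and
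(i) follows. If $0<q<1$, then $G_f\to M_q(f)/q$ as $c\to0$. Under the
hypothesis of (ii), the convex function $G_f-G_g$ therefore tends to $0$
as $c\to0$ and is nonpositive at $c=b$. It is nonpositive in between,
which is (ii).

Finally let $q=-\infty$. Then $\psi_f\le F=\psi_g$ on $[b,1)$, and
$\psi_g=0$ on $[1,\infty)$. On $(0,b)$ the function $\lambda_g$ is
constant, so $\lambda_f-\lambda_g$ does not increase. This gives
Eq. (\ref{eq:cross}) and (i) with $c_2=1$. Property (iii) holds because
$\lambda_f$ and $\lambda_g$ are right-continuous.

\subsection{The minimal shape complexity at a given rectangularity}

We now prove that the examples of Section 3 are the minimizers.

\medskip
\noindent{\it Let $-\infty\le q<1$, $0<F\le1$ and
$0<\alpha<\beta\le\infty$, with $\beta\ge q$. Every density $f$ on $\R^d$
with $F_q(f)\le F$ satisfies
\begin{equation}
\hat C_{\alpha,\beta}(f)\ \ge\ \hat C_{\alpha,\beta}(g_{q,F}),
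\label{eq:main}
\end{equation}
and equality holds if and only if $f$ has the same shape as $g_{q,F}$.}
\medskip

The condition $\beta\ge q$ is automatic if $\beta\ge1$ or $q\le0$. The
passage from sign changes to moment inequalities used below is the
classical method of Karlin and Novikoff \cite{karlin}. What makes it
applicable here is Eq. (\ref{eq:cross}).

Equality is clear when the shapes agree, so suppose that they differ.
After any rescaling of $f$, the function
\[
\Delta(z)=\psi_f(e^z)-\psi_g(e^z)
\]
has integral zero and, by (iii), does not vanish almost everywhere. It
therefore takes both signs on sets of positive measure. Put
$z_i=\log c_i$, and introduce the strictly increasing functions
\[
j_s(z)=\frac{e^{(s-1)z}-1}{s-1},\qquad j_1(z)=z .
\]
By Eq. (\ref{eq:moments}), for finite $s>\max(q,0)$,
\begin{equation}
\int j_s\,\Delta\,dz\quad\text{has the same sign as}\quad R_s(g)-R_s(f).
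\label{eq:sign}
\end{equation}
If $\Delta$ changes sign at a single point $z_0$, then
\begin{equation}
\int j_s\,\Delta\,dz=\int\big(j_s(z)-j_s(z_0)\big)\,\Delta(z)\,dz\ne0 ,
\label{eq:single}
\end{equation}
and the integral is positive when the change is from negative to
positive.

{\it The case $\alpha>q$.} Rescale $f$ so that
$R_\alpha(f)=R_\alpha(g)$. Then $\int j_\alpha\Delta=0$, and
Eq. (\ref{eq:single}) excludes a single change of sign. Hence
$-\infty<z_1<z_2$ and, by (i), $\|f\|_\infty>1$. The last inequality says
that $R_\infty(f)<R_\infty(g)$, which settles $\beta=\infty$.

For finite $\beta$, the quotient $j_\beta'/j_\alpha'=e^{(\beta-\alpha)z}$
is strictly increasing, so $j_\beta$ is a strictly convex function of
$j_\alpha$. Choose constants $A,B$ such that $h=j_\beta-Aj_\alpha-B$
vanishes at $z_1$ and $z_2$. Then $h$ is negative between these points
and positive outside. By Eq. (\ref{eq:cross}),
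\[
\int j_\beta\,\Delta\,dz=\int h\,\Delta\,dz>0 .
\]
Thus $R_\beta(f)<R_\beta(g)$, and Eq. (\ref{eq:main}) holds strictly.

{\it The case $\alpha\le q\le\beta$.} Now $0<q<1$, and $R_q(f)$ is finite
because it lies between $R_\beta(f)$ and $R_\alpha(f)$. Rescale $f$ so
that $R_q(f)=R_q(g)$. By (ii), $\Delta$ changes sign once, from negative
to positive.

If $q<\beta<\infty$, Eqs. (\ref{eq:sign}) and (\ref{eq:single}) give
$R_\beta(f)<R_\beta(g)$. The same holds for $\beta=\infty$, since
$\|f\|_\infty\le1$ would imply $\Delta\le0$ by (i).

If $\alpha<q$, we use the identities
\[
v^\alpha=\frac{\alpha(q-\alpha)}q\int_0^\infty\min(v^q,c^q)\,
c^{\alpha-q-1}dc ,\qquad
\int\min(f^q,c^q)\,dx=M_q(f)-q\,G_f(\ell(c)) .
\]
With Eq. (\ref{eq:G}) and $M_q(f)=M_q(g)$, they give
\[
M_\alpha(f)-M_\alpha(g)=-\frac{\alpha(q-\alpha)}{1-q}
\int e^{(\alpha-1)z}\Delta(z)\,dz>0 ,
\]
because $e^{(\alpha-1)z}$ is strictly decreasing. So
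$R_\alpha(f)>R_\alpha(g)$. At least one of $\alpha,\beta$ differs from
$q$, and Eq. (\ref{eq:main}) is again strict. This completes the proof.

\medskip
For $F=1$ the hypothesis holds for every density and $g$ is rectangular,
so we recover the result of \cite{cgl}. No continuity property of
$\hat C$ has been used.

Two further statements come with the proof. If we match $H$ and take
$h=(z-z_1)(z-z_2)$, we find that $g$ also minimizes the variance of
$W_f$, and hence the variance of the information content $-\log f(X)$.
Moreover, a discrete distribution $p_1\ge p_2\ge\cdots$ can be regarded
as a step density with cells of unit length. Its sets $\{f>c\}$ are
unions of cells, so Eq. (\ref{eq:main}) applies to it, and to the
spectrum of a density matrix. In particular Eq. (\ref{eq:intro}) holds
with $\hat C=e^H\sum_ip_i^2$ and
$F=\max_k(\sqrt{p_1}+\dots+\sqrt{p_k})^2/k$.

\subsection{Linear stability}

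The exact minimum in Eq. (\ref{eq:Cg}) implies a simpler bound. Let
$\phi(v)=v-1-\log v$. {\it For every finite $q<1$ and every density,
\begin{equation}
\log\hat C(f)\ \ge\ \phi(\kappa)\left(\frac1{F_q(f)}-1\right),
\label{eq:linear}
\end{equation}
and the constant $\phi(\kappa)$ cannot be increased.} It equals
$\log4-\frac34$ for the fidelity, $1/e$ for $q=0$, and $\log2-\frac12$ for
the $\chi^2$-divergence.

To prove this, regard $\Lambda=\log\hat C(g)$ as a function of $L\ge0$.
Put $N=1/F=1+\kappa L$ and $P=1+\kappa^2(1-e^{-L})$. By Eq. (\ref{eq:Cg}),
\[
N\Lambda=N\log\frac PN+\kappa L\Big(\log\frac1\kappa+\frac L2\Big).
\]
Differentiation gives
\begin{equation}
(N\Lambda)'=\kappa\,\phi(\rho),\qquad
\rho=\frac{\kappa e^{-L}N}{P}\le\kappa\,e^{-(1-\kappa)L}.
\label{eq:deriv}
\end{equation}
The function $\phi$ decreases on $(0,1]$, and
$\phi(\kappa e^{-v})\ge\phi(\kappa)+(1-\kappa)v$. Also, with
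$\theta=-\log\kappa\ge0$,
\[
(1-\kappa)^2-2\kappa\,\phi(\kappa)=2\kappa\,(\sinh\theta-\theta)\ge0 .
\]
It follows that
\[
(N\Lambda)'\ge\kappa\,\phi(\kappa)+\kappa(1-\kappa)^2L
\ge\kappa\,\phi(\kappa)\,(1+2\kappa L).
\]
Integrating from $0$ and dividing by $N$, we obtain
$\Lambda\ge\phi(\kappa)\,\kappa L=\phi(\kappa)(1/F-1)$. With
Eq. (\ref{eq:main}) this is Eq. (\ref{eq:linear}). The constant is
optimal because $\Lambda'(0)=\kappa\,\phi(\kappa)$.

The order of growth in Eq. (\ref{eq:linear}) is also the true one, since
$\Lambda\sim1/(2\kappa F)$ as $F\to0$. The case $q=-\infty$ behaves
differently near the minimum. There $\rho=1-L+O(L^2)$, and
Eq. (\ref{eq:deriv}) gives the cubic law $\Lambda\sim(1-F)^3/6$ as
$F\to1$.

\subsection{The total variation distance}

The total variation distance is not a function of a R\'enyi divergence,
and it requires a separate treatment. For $0<\delta<1$ define
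\[
\delta(f)=\inf_E\frac12\int|f-u_E|\,dx,\qquad
\Psi(\delta)=\inf\{\log\hat C(f):\ \delta(f)\ge\delta\}.
\]
The standard inequality $\delta(f)^2\le1-F_{1/2}(f)$ and
Eq. (\ref{eq:linear}) already give
$\Psi(\delta)\ge(\log4-\frac34)\,\delta^2/(1-\delta^2)$. We now find the
exact behaviour at both ends. {\it For $\delta\le1/6$,
\begin{equation}
2\delta^2-96\,\delta^3\le\Psi(\delta)\le2\delta^2 .
\label{eq:small}
\end{equation}
For every $\delta$, if $a\in(0,1)$ is the solution of
$a(1+\log\frac1a)=1-\delta$, then
\begin{equation}
\frac1{2a}-3\log\frac1a-4\le\Psi(\delta)\le\frac1{2a}.
\label{eq:large}
\end{equation}
In particular, $\Psi(\delta)\sim\frac1{2(1-\delta)}\log\frac1{1-\delta}$ as
$\delta\to1$.}

We shall use Pinsker's inequality \cite{erven}, which states that
$\|f_1-f_2\|_1^2\le2\int f_1\log(f_1/f_2)$ for any two densities.

{\it Small distances.} Take the density $f$ equal to $1+2\delta$ and
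$1-2\delta$ on two sets of measure $1/2$. A rectangular density has only
two values, $0$ and some $c$. The distances of $1\pm2\delta$ to $\{0,c\}$
add up to at least $\min(4\delta,1-2\delta)=4\delta$, so
$\delta(f)\ge\delta$. Here $\log D\le4\delta^2$, and $H\le-2\delta^2$ by
Pinsker's inequality. This proves the upper bound in
Eq. (\ref{eq:small}).

For a general $f$, rescale so that $D=1$. Then $f^2$ is a density and
\[
\eta:=\log\hat C(f)=\int f\log\frac f{f^2}=\int f\,\phi(f).
\]
Let $E=\{f>1/2\}$, which has positive measure, and let $r=\chi_E-2f+f^2$.
On $E$ we have $r=(f-1)^2\le4f\phi(f)$, because
$\phi(v)\ge(v-1)^2/(2\max(v,1))$. Outside $E$ we have
$|r|\le2f\le12f\phi(f)$, because $\phi(1/2)>1/6$. So $\|r\|_1\le12\eta$.
Now $f-\chi_E=(f^2-f)-r$ and $\|\chi_E-u_E\|_1=|\int r|$. Pinsker's
inequality yields
\[
\delta(f)\le\tfrac12\|f^2-f\|_1+\|r\|_1\le\sqrt{\eta/2}+12\,\eta .
\]
If $\delta(f)\ge\delta$ and $\eta\le2\delta^2$, then
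$\sqrt{\eta/2}\ge\delta-24\delta^2$. The lower bound in
Eq. (\ref{eq:small}) follows.

{\it Large distances.} Put $m=1-\delta$. For $c=1/|E|$,
\[
1-\tfrac12\|f-u_E\|_1=\int_E\min(f,c)\,dx=\int_0^c|E\cap\{f>y\}|\,dy .
\]
At fixed $|E|$ the right side is greatest when $E$ collects the largest
values of $f$. Hence
\begin{equation}
1-\delta(f)=\sup_{c>0}\int_0^c\min\big(1/c,\lambda_f(y)\big)\,dy .
\label{eq:overlap}
\end{equation}
The density $g=g_{-\infty,a}$ has $\lambda_g(y)\le a/y$, so its integrals
in Eq. (\ref{eq:overlap}) are at most $a+a\log(1/a)=m$. It also has
$D\le1$ and $H=(1-a)^2/(2a)$. This proves the upper bound in
Eq. (\ref{eq:large}).

Now let $\delta(f)\ge\delta$, and let $W=W_f$ with $q=-\infty$, whose
density is $e^z\lambda_f(e^z)$. Given $c=e^z$, let $y_0\in[0,c]$ be the
infimum of the levels $y>0$ with $\lambda_f(y)\le1/c$, and put
$v=\log(c/y_0)\le\infty$. Splitting the integral in
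Eq. (\ref{eq:overlap}) at $y_0$, we get
\[
e^{-v}+\Pr(z-v<W\le z)\le m .
\]
Since $m=\min_v(av+e^{-v})$, every point $z$ is the right end of an
interval of length $v\ge\log(1/m)>0$ whose probability is at most
$\min(m,av)$. Starting from any $z_0$, place such intervals one after
another towards the left until a length $u$ is covered. We bound the
probability of the last one by $m$ and that of the others by $a$ times
their length:
\begin{equation}
\Pr(z_0-u<W\le z_0)\le au+m\qquad\text{for all }u>0 .
\label{eq:chain}
\end{equation}

Rescale $f$ so that $D=2$. By Eq. (\ref{eq:moments}),
$\langle e^W\rangle=1$ and $\log\hat C=-\langle W\rangle-1+\log2$. Choose
$z_0=\log(1/m)$. Both $\Pr(W>z_0)$ and $\langle(W-z_0)_+\rangle$ are at
most $\langle e^{W-z_0}\rangle=m$. With Eq. (\ref{eq:chain}),
\[
\langle(z_0-W)_+\rangle\ge\int_0^\infty(1-2m-au)_+\,du\ge\frac{1-4m}{2a}.
\]
Therefore
\[
\log\hat C(f)\ge\frac1{2a}-\frac{2m}a-m-\log\frac1m-1 .
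\]
Since $m/a=1+\log(1/a)$ and $a\le m\le1$, this gives the lower bound in
Eq. (\ref{eq:large}).

\section{Conclusions}

The universal bound $\hat C\ge1$ is the endpoint of an exact relation
between the complexity of a density and its distance from the
rectangular shape. The relation needs no assumption on the support, the
smoothness or the dimension.

First, for every R\'enyi divergence in Eq. (\ref{eq:F}) and every value
of the distance, the least shape complexity is given by
Eq. (\ref{eq:Cg}). It is attained by one shape only, a plateau with a
truncated hyperbolic tail.

Second, the same shape minimizes all the measures
$\hat C_{\alpha,\beta}$ with $\beta\ge q$, as well as the variance of the
information content. The range $\beta<q$, which does not contain the LMC
case, has not been treated.

Third, $\log\hat C$ controls $1/F_q-1$ linearly, with the optimal constant
$\kappa-1-\log\kappa$. A measured value of the complexity thus guarantees
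a rectangular approximation of known quality.

Finally, in total variation the least value of $\log\hat C$ is asymptotic
to $2\delta^2$ for small $\delta$, and to
$\frac1{2(1-\delta)}\log\frac1{1-\delta}$ for $\delta$ near $1$. Its exact
value at intermediate distances remains open.

\end{document}
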